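# Trivializability of systems of ODEs of mixed order, and an exceptional system of order five

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit necessary and sufficient conditions for a system of ODEs of arbitrary, possibly different, orders $\ge4$ to be point equivalent to the trivial system. For equal orders we show that the criterion of Doubrov and Medvedev fails exactly in order five, where it admits precisely one non-trivial system for each number of equations.

## 1. Results

Everything is smooth and local. We consider systems

$$y^a_{n_a+1}=f^a\big(x,\ y^b_j:\ j\le \min(n_b,n_a+1)\big),\qquad a=1,\dots,m,\tag{1}$$

where $y^a_j=d^jy^a/dx^j$, $m\ge2$ and $n:=\min n_a\ge3$. Thus each equation is solved for a derivative of the highest order occurring in it. The system is *trivializable* if a point transformation takes it to $y^a_{n_a+1}=0$.

Let $\mathcal E$ be the equation manifold, with coordinates $x,y^a_j$ ($j\le n_a$) and total derivative $D$. We call the $y^b_{n_b}$ the *top variables* and put $\partial_b=\partial/\partial y^b_{n_b}$.

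### Previous results

Fundamental invariants were found by Fels [F] for systems of order two, by Medvedev [M] for systems of order three, and by Doubrov [D1] for scalar equations of higher order.

For systems of equal orders $n+1\ge4$, Doubrov and Medvedev [DM] state that the generalized Wilczynski invariants $W$ and the tensor $I_2=(\partial_b\partial_cf^a)$ form a fundamental set. In particular, $W=I_2=0$ should characterize trivializable systems. This list is the one used in later work [KT]. Systems with $W=0$ are studied in [CDT].

For mixed orders, Doubrov and Zelenko computed symmetry algebras of trivial systems and constructed canonical frames [DZ1, DZ2, DZ3]. I know of no explicit complete list of obstructions to trivializability in that setting.

### New results

The Wilczynski invariants $W$ of (1) are constructed in §2. They vanish exactly when the linearization along every solution is trivializable as a linear system.

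Call an index $a$ *low* if $n_a=n$. Let $m_0$ be the number of low indices, and let $P_j=(\partial f^a/\partial y^b_j)_{a,b\text{ low}}$. Define

$$\rho=\frac{12}{m_0\,n(n+1)(n+2)}\operatorname{tr}\Big(\frac n2DP_n-P_{n-1}-\frac{n}{2(n+1)}P_n^2\Big),$$

$$X=\Big(1-\sum_b y_1^b\frac{\partial\rho}{\partial y^b_3}\Big)D,\qquad u^b_j=X^jy^b .$$

For $\alpha\in\mathbb Z_{\ge0}^m$ put $|\alpha|=\sum\alpha_b$ and $\|\alpha\|=\sum n_b\alpha_b$. Call $\alpha$ *critical for $a$* if $|\alpha|\ge2$ and $\alpha$ is componentwise minimal among all multi-indices with $\|\alpha\|\ge n_a+2$.

Fix $o\in\mathcal E$. After subtracting linear functions of $x$ from the $y^a$, we may assume that all $y^a_1$ vanish at $o$.

**Theorem 1.** *System (1) is trivializable near $o$ if and only if the following hold near $o$:*

- **(W)** $W=0$;
- **(L)** $I^a_\alpha:=\partial^\alpha f^a=0$ *for $a$ low and $\alpha$ critical for $a$;*
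- **(S)** $S_b:=\partial_b\rho=0$ *for $4\le n_b\le n+2$;*
- **(H)** $I^a_\alpha:=\hat\partial^\alpha(X^{n_a+1}y^a)=0$ *for $a$ not low and $\alpha$ critical for $a$.*

*The first three conditions imply that $x,u^b_j$ ($j\le n_b$) are coordinates near $o$, and $\hat\partial_b$ denotes $\partial/\partial u^b_{n_b}$.*

*None of the listed functions $S_b$, $I^a_\alpha$ lies in the differential ideal generated by $W$ and the others.*

All conditions are checked by differentiation and algebra. For example, for two equations of orders $4$ and $9$, the list is $W$, $I^1_{(2,0)}$, $I^2_{(4,0)}$, $I^2_{(1,1)}$, $I^2_{(0,2)}$.

For equal orders, (L) is $I_2=0$ and (H) is empty. Condition (S) occurs from order five on and is absent from [DM].

**Theorem 2.** *Suppose all equations have order $n+1\ge4$ and $W=I_2=0$.*

1. *If $n+1\ne5$, the system is trivializable.*
2. *If $n+1=5$, then near each point it is point equivalent to exactly one of two systems: the trivial one, or*

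$$y^a_5=\frac{10\,y^1_3}{3\,y^1_2}\,y^a_4+\Big(\frac{5\,y^1_4}{3\,y^1_2}-\frac{40\,(y^1_3)^2}{9\,(y^1_2)^2}\Big)y^a_3,\qquad a=1,\dots,m.\tag{2}$$

*System (2) satisfies $W=I_2=0$ and has $S_1=1/(2y^1_2)$.*

So the main theorem of [DM] needs correction in order five. Theorem 1 corrects it and extends it to all mixed orders $\ge4$. This is meant in the sense of [DM, §1.1]: a minimal set of differential relations describing the orbit of the trivial system. Generation of the full algebra of invariants is not treated here.

The construction of $W$ follows the known theory of Wilczynski, Se-ashi, Doubrov and Zelenko [Wi, Se, D2, DZ2], written in Drinfeld–Sokolov gauge. Lemma 4 is an elementary form of the Penrose transform. Section 4 adapts the idea of the Grauert–Mülich theorem. The invariant $S$ is a vector analogue of the scalar invariant $J_3$ of [D1].

## 2. The linearized system

A function on $\mathcal E$ has *order* $\le j$ if it depends only on $x$ and the $y^b_i$ with $i\le j$. Since $D$ raises order by at most one, order is preserved by point transformations. Hence the system has the form (1) in any coordinates $(t,z)$ on $\mathbb R^{m+1}$ for which $t,z^a_j$ ($j\le n_a$) are coordinates on $\mathcal E$.

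Let $\theta^a_j=dy^a_j-(Dy^a_j)\,dx$ and $\theta^a=\theta^a_0$. Let $\mathcal C_j$ be the span of the $\theta^a_i$ with $i\le j$, and let $D$ act on forms by Lie derivative. The forms

$$\vartheta^a=\theta^a-\sum_{n_b>n_a}\frac{\partial f^a}{\partial y^b_{n_a+1}}\,\theta^b$$

satisfy $D^{n_a+1}\vartheta^a\in\mathcal C_{n_a}$. The forms $D^i\vartheta^a$ with $i\le\min(j,n_a)$ are a basis of $\mathcal C_j$. Put

$$V=\bigoplus_a\mathbb R[\xi]_{\le n_a}e_a,\qquad V'=\bigoplus_a\mathbb R[\xi]_{<n_a}e_a,\qquad K_x=(\xi-x)V'=\{v\in V:v(x)=0\}.$$

### Definition of $W$

Grade $V$ and $\mathfrak{gl}(V)$ by degree in $\xi$. The operators $E_-=\partial_\xi$ and $E_+=\bigoplus_a(\xi^2\partial_\xi-n_a\xi)$ generate $\mathfrak{sl}_2$. Let $\mathfrak r$ be the algebra of polynomial matrices $(r^a_b(\xi))$ with $\deg r^a_b\le n_a-n_b$, and put $\mathfrak a=\mathfrak{sl}_2+\mathfrak r$. Fix a graded $\mathfrak{sl}_2$-invariant complement $\mathfrak b$ to $\mathfrak a$ in $\mathfrak{gl}(V)$.

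An operator commuting with $E_-$ is determined by the images of the $\xi^{n_b}e_b$, and these images have degree $\le n_b$. So in degrees $\ge0$ the kernel of $\operatorname{ad}E_-$ consists of the constant matrices in $\mathfrak r$.

The $V$-valued form $\omega=\sum_{a}\sum_{j\le n_a}D^j\vartheta^a\,\xi^je_a/j!$ satisfies $D\omega=(E_-+Q)\omega$, with $Q$ of degree $\ge0$. Replacing $\omega$ by $(1+U)\omega$, with $U\in\mathfrak b_{i+1}$, adds $[U,E_-]$ to $Q_i$ and leaves lower degrees unchanged. Moreover,

$$\mathfrak b_i=[E_-,\mathfrak b_{i+1}]\oplus(\mathfrak b_i\cap\ker\operatorname{ad}E_+).$$

Thus unique successive choices of $U$, for $i=0,1,\dots$, put the $\mathfrak b$-component of $Q$ in $\ker\operatorname{ad}E_+$. This component is $W$. Like $\rho$, it is a universal polynomial without constant term in the functions $D^i(\partial f^a/\partial y^b_j)$.

Let $M$ be the local solution space. A *flat frame* is a function $t$ on $\mathcal E$ with $Dt\ne0$, together with a $V$-valued coframe $\Omega$ on $M$, such that the forms $\Omega^a(t):=\Omega^a|_{\xi=t}$ are a basis of $\mathcal C_0$.

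**Lemma 1.** *The following are equivalent:*

*(a) $W=0$;*

*(b) a flat frame exists;*

*(c) the linearization along each solution is trivialized by a map $(x,y)\mapsto(t(x),\mu(x)y)$.*

*Proof.* (a)⇒(b). Solve $D\Gamma=(E_-+Q)\Gamma$ in the group generated by $\mathfrak a$, with $\Gamma=1$ on a hypersurface $x=\text{const}$. Then $\Omega=\Gamma^{-1}\omega$ satisfies $D\Omega=0$ and descends to $M$. The group acts by $v(\xi)\mapsto\mu(\xi)v(\psi(\xi))$ with $\psi$ a Möbius map. Setting $\xi=0$ gives $\vartheta=\mu(0)\Omega(t)$ with $t=\psi(0)$, and $Dt=1$ on the hypersurface.

(b)⇒(c). Condition (c) says exactly that such $t$ and $\Omega$ exist along each single solution.

(c)⇒(a). Along a solution, put $\omega'(\xi)=\Omega(t+(Dt)\xi)$. Then $D\omega'=(E_-+Q')\omega'$ with $Q'=(D^2t/Dt)\,\xi\partial_\xi\in\mathfrak a$. Both $\omega$ and $\omega'$ are adapted to the filtration $\mathcal C_j$, so $\omega=\Gamma\omega'$ with $\Gamma$ of degree $\ge0$. Comparing terms of degree $-1$ gives $[\Gamma_0,E_-]=0$, so $\Gamma_0\in\mathfrak r$.

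Absorb $\Gamma_0$ into $\omega'$, and then successively factors from $\exp\mathfrak a_{>0}$. This keeps $Q'$ in $\mathfrak a$. We reach either $\Gamma=1$ or $\Gamma=1+U+\cdots$ with $0\ne U\in\mathfrak b_i$, $i\ge1$. In the second case $W_{i-1}=[U,E_-]\ne0$ lies in both $\operatorname{im}\operatorname{ad}E_-$ and $\ker\operatorname{ad}E_+$, which is impossible. So $\Gamma=1$ and $W=0$. ∎

For equal orders, (c) is also the meaning of the vanishing of the usual generalized Wilczynski invariants [Se, D2].

### The meaning of $\rho$

Given a flat frame, write $\vartheta=\mu\,\Omega(t)$. The space $\{\theta\in\mathcal C_0:D^{k+1}\theta\in\mathcal C_k\}$ is spanned by the $\vartheta^a$ with $n_a\le k$, and also by the $\Omega^a(t)$ with $n_a\le k$. Hence $\mu^a_b=0$ for $n_b>n_a$.

The low $\vartheta^a$ therefore satisfy a closed linear system of order $n+1$. Reducing modulo the $\theta^b_j$ with $b$ not low shows that its coefficients are the $P_j$. Its solutions are a fixed matrix function times polynomials of degree $\le n$ in $t$. So its operator is conjugate to the $n$-th symmetric power of $D^2+q$, where $2q$ is the Schwarzian derivative $\{t,x\}$. By the classical formula for this power [Wi],

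$$D^{n+1}-\sum_{j\le n}P_jD^j=\nabla^{n+1}+\tbinom{n+2}{3}q\,\nabla^{n-1}+2\tbinom{n+2}{4}(Dq)\nabla^{n-2}+\cdots,\tag{3}$$

where $\nabla=D-P_n/(n+1)$. The coefficient of $D^{n-1}$ gives

$$\rho=\{t,x\}.\tag{4}$$

### Linearized conditions

We write $O(d)$ for functions vanishing to order $d$ along the curve where all $y^b_j$ are zero. Let $\phi=(\phi^a)$ be a right-hand side as in (1) that is a homogeneous polynomial of degree $d\ge2$ in the $y^b_j$, with coefficients smooth in $x$. Let $W'(\phi)$ and $\rho'(\phi)$ be the derivatives at $\epsilon=0$ of $W$ and $\rho$ for $f=\epsilon\phi$.

If $f=O(2)$ and $\tilde f=f+\phi+O(d+1)$, the polynomial form of $W$ and $\rho$ gives

$$\tilde W-W=W'(\phi)+O(d),\qquad\tilde\rho-\rho=\rho'(\phi)+O(d).\tag{5}$$

We regard $\phi$ as a function of $(x,v)\in\mathbb R\times V$ by setting $y_j=v^{(j)}(x)$. Write $d_V$ for the differential in $v$, and $dv^a(x)$, $d\dot v^a(x)$ for the covectors $w\mapsto w^a(x)$, $w\mapsto (w^a)'(x)$.

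**Lemma 2.** *$W'(\phi)=0$ if and only if there are functions $\nu^a_b(x,v)$ and $s(x,v)$, homogeneous polynomials of degree $d-1$ in $v$, such that*

$$d_V\phi^a=\partial_x^{n_a+1}\Big(\sum_b\nu^a_b\,dv^b(x)+s\,d\dot v^a(x)\Big).\tag{6}$$

*In that case $\rho'(\phi)=\partial_x^3s$.*

*Proof.* Equation (6) says that each linearization of $f=\epsilon\phi$ agrees modulo $\epsilon^2$ with the linear system whose solutions are $(1+\epsilon\nu)w(x+\epsilon s)$, $w\in V$. That system has $W=0$, so $W'(\phi)=0$.

Conversely, suppose $W=O(\epsilon^2)$. Repeat the proof of (a)⇒(b) with $Q-W$ in place of $Q$. After a translation of $t$ this gives

$$\theta=(1+\epsilon\nu)\,\Omega(x+\epsilon s)+O(\epsilon^2),\qquad D\Omega=O(\epsilon^2).$$

Apply $D^{n_a+1}$ to component $a$, and take the terms linear in $\epsilon$ and of degree $d-1$ in $v$. This is (6).

In the low block, (6) gives $P_n=(n+1)\nu_x+\binom{n+1}2s_{xx}$ and $P_{n-1}=\binom{n+1}2\nu_{xx}+\binom{n+1}3s_{xxx}$. Substitution gives $\rho'(\phi)=s_{xxx}$. ∎

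Choose $g^a$, homogeneous of degree $d$ in $v$, with $\partial_x^{n_a+1}g^a=\phi^a$. Integrating (6) gives

$$d_Vg^a=s\,d\dot v^a(x)+\beta^a(x)\quad\text{on }K_x,\tag{7}$$

where $\beta^a(x)$ is a 1-form on $V$ that is polynomial in $x$ of degree $\le n_a$.

## 3. Lemmas on polynomials

In this section $x$ ranges over an interval.

**Lemma 3.** *Let $\tau(x)\in V^*$. Suppose that for every $a$ we have $\tau(x)\wedge d\dot v^a(x)+\Theta^a(x)=0$ on $K_x$, where $\Theta^a(x)\in\Lambda^2V^*$ is polynomial of degree $\le n_a$. Then $T_w(x)=\tau(x)((\xi-x)w)$ is a polynomial of degree $\le3$ for each $w\in V'$.*

*Proof.* For $w,\tilde w\in V'$, the function $T_w(x)\tilde w^a(x)-T_{\tilde w}(x)w^a(x)$ is a polynomial of degree $\le n_a+2$. We may assume that $w$ has only one non-zero component. Since $m\ge2$, there is an $a$ with $w^a=0$. Take $\tilde w=e_a$, and then $\tilde w=\xi^{n_a-1}e_a$. ∎

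A *top frame* is a family $Y_1(x),\dots,Y_m(x)\in V$ with two properties:

- $Y_b(x)$ is divisible by $(\xi-x)^{n_b}$;
- for each $k$, the matrix $\big(Y^c_b(x)/(\xi-x)^k\big)_{n_b=n_c=k}$ is invertible.

The first property forces $Y_b^c=0$ for $n_c<n_b$. We write $Y^\gamma$ for the iterated directional derivative in $v$ along these vectors.

Given a flat frame, the vectors $\Omega(\partial_b)$ form a top frame along each solution, with parameter $t$. Divisibility holds because $\partial_b$ annihilates $\mathcal C_{n_b-1}$. Invertibility follows from the triangularity of $\mu$ and from $(D^k\vartheta^a)(\partial_b)=\delta^a_b$ for $n_a=n_b=k$.

**Lemma 4.** *Let $g(x,v)$ be smooth in $x$ and a homogeneous polynomial of degree $d\ge1$ in $v$. Suppose that $d_Vg(x,v)((\xi-x)w)$ is a polynomial in $x$ of degree $\le k+1$ for all $v\in V$, $w\in V'$. Then*

$$\partial_x^{k+1}g=\partial_x^{k+1}h(x,v(x))+\frac{(k+1)!}{2\pi i}\oint\frac{H(\xi,v(\xi))}{(\xi-x)^{k+2}}\,d\xi .\tag{8}$$

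*Here the contour is a large circle, $h(x,y)$ is smooth and homogeneous of degree $d$ in $y$, and*

$$H(\xi,y)=\sum_{|\gamma|=d}H_\gamma(\xi)y^\gamma,\qquad H_\gamma\in\operatorname{span}\{\xi^{-j}:1\le j\le\|\gamma\|-k-1\}.$$

*Suppose further that, for some top frame, $Y^\gamma(\partial_x^{k+1}g)=0$ whenever $|\gamma|=d$ and $\|\gamma\|\ge k+2$. Then $H=0$.*

*Proof.* Regard $y\in\mathbb R^m$ as a constant element of $V$, and put $j_x(y)=\sum_by^b(\xi/x)^{n_b}e_b$ for $x\ne0$. Define

$$g_0=g(x,v)-g(x,v(x)),\qquad g_\infty=g(x,v)-g\big(x,j_x(v(x))\big).$$

Each is the integral of $d_Vg$ along a segment with direction $(\xi-x)w$.

- For $g_0$, the segment and $w$ are polynomial in $x$. So $g_0$ is a polynomial in $x$.
- For $g_\infty$, they are polynomial in $1/x$, and $w$ has no constant term in $1/x$. So $g_\infty$ is a Laurent polynomial of degree $\le k$.

We have $g_0-g_\infty=H(x,v(x))$, where $H(x,y)=g_0(x,j_x(y))$ is a Laurent polynomial in $x$. So $g_0$ and $H(x,v(x))$ have the same terms of degree $>k$. Cauchy's formula now gives (8) with $h(x,y)=g(x,y)$. Monomials $x^iy^\gamma$ of $H$ with $i\ge0$ can be moved into $h$. Those with $i+\|\gamma\|\le k$ contribute nothing and can be dropped. This leaves $H$ in the stated form.

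For the last claim, suppose $H\ne0$. Let $r\ge k+2$ be the largest $\|\gamma\|$ with $H_\gamma\neq0$. Apply $Y^\gamma$ to (8), for all $\gamma$ with $|\gamma|=d$ and $\|\gamma\|=r$.

The $h$-term gives zero, because $Y^\gamma h(\xi,v(\xi))$ is divisible by $(\xi-x)^r$. In the integral, components $Y^c_b$ with $n_c>n_b$ give zero, by maximality of $r$. The invertibility in the definition of a top frame therefore yields

$$\oint H_\gamma(\xi)(\xi-x)^{r-k-2}\,d\xi=0\qquad(\|\gamma\|=r)\tag{9}$$

for all $x$. The powers $(\xi-x)^{r-k-2}$ span the polynomials of degree $\le r-k-2$. Hence these $H_\gamma$ vanish, a contradiction. ∎

**Corollary 5.** *Let $W'(\phi)=0$ and $\rho'(\phi)=0$, and fix $a$. Suppose that, for some top frame, $Y^\gamma\phi^a=0$ whenever $|\gamma|=d$ and $\|\gamma\|\ge n_a+2$. Then $\phi^a=\partial_x^{n_a+1}h(x,v(x))$ with $h$ homogeneous of degree $d$.*

*Proof.* By Lemma 2, $s$ has degree $\le2$ in $x$. By (7),

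$$d_Vg^a((\xi-x)w)=s\,w^a(x)+\beta^a(x)((\xi-x)w),$$

which has degree $\le n_a+1$. Apply Lemma 4 with $k=n_a$. ∎

On a system with right-hand side $O(2)$, the substitution $y^a\mapsto y^a-h(x,y)$ subtracts $\phi^a$ from equation $a$. It makes no other change modulo $O(d+1)$.

## 4. Recovering the independent variable

Condition (L) says that each low $f^a$ is affine in the top variables. Then $P_n$ is independent of them, while $DP_n$ and $P_{n-1}$ are affine in them. Hence (L) implies

$$\partial_b\partial_c\rho=0\quad\text{for all }b,c.\tag{10}$$

Also, $\rho$ has order $\le n+2$. So (S) implies $\partial_b\rho=0$ for all $b$ with $n_b\ge4$.

**Proposition 6.** *If (W), (L) and (S) hold, there is a flat frame in which $t$ is a function of $(x,y)$ only.*

*Proof.* Take any flat frame and identify $\mathcal E$ locally with $\mathbb R_t\times M$. Identify the tangent spaces of $M$ with $V$ by $\Omega$. The form $\tau=dt-(Dt)\,dx$ annihilates $D$, so it is a $t$-dependent 1-form $\tau(t)$ on $M$. It is the variation of $t$ at fixed $x$. Varying the Schwarzian in (4) gives

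$$d\rho-(D\rho)\,dx=(Dt)^2\,\partial_t^3\tau(t).\tag{11}$$

The integrable distribution $F=\ker(dx,dy^1,\dots,dy^m)$ projects isomorphically onto $K_t$, and $dt=\tau$ on $F$. The forms $\Omega^a(t)$ annihilate $F$, so their differentials vanish on $F$:

$$\tau(t)\wedge\partial_t\Omega^a(t)+(d\Omega^a)(t)=0\quad\text{on }K_t .$$

By Lemma 3, along each solution the function $g(t,v)=\tau(t)(v)$ satisfies the first hypothesis of Lemma 4, with $d=1$ and $k=2$. By (11) and (S) it satisfies the second. Therefore

$$\tau(t)=\sum_b\ell_b\,\Omega^b(t)+\chi(t),\qquad\deg_t\chi\le2.$$

We use the following fact, obtained by evaluating on $e_b$ and $\xi^{n_b}e_b$.

(∗) A covector that is polynomial in $t$ of degree $\le e$ and vanishes on $K_t$ equals $\sum c_b(t)\Omega^b(t)$, with polynomials $c_b$ of degree $\le e-n_b$.

Since all $n_b\ge3$, the linear map taking $\chi$ to the polynomials $\chi(t)((\xi-t)w)$ is injective by (∗). These polynomials equal $\tau(t)((\xi-t)w)$, so $\chi$ is smooth on $M$.

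Put $\lambda_b=\partial\rho/\partial y^b_3$. Comparing the coefficients of $\theta^b_3$ in (11) gives

$$\kappa:=dt-\chi(t)=(Dt)\Big(dx+\sum_b\lambda_b\theta^b\Big).\tag{12}$$

We show that $\kappa$ is integrable. We have

$$d\kappa=-\kappa\wedge\partial_t\chi-R(t),\qquad R=d_M\chi+\chi\wedge\partial_t\chi,$$

and $R$ has degree $\le2$ in $t$. As $\kappa$ annihilates $F$, the 2-form $R(t)$ vanishes on $K_t$. By (∗),

$$R(t)\big((\xi-t)w,\,\cdot\,\big)=\sum_{n_b=3}c_b(w)\,\Omega^b(t),\tag{13}$$

where the linear functionals $c_b$ on $V'$ do not depend on $t$.

Now insert $\partial_c$ into the differential of (12), and put $Y_c=\Omega(\partial_c)$. This gives

$$R(t)(Y_c,\cdot)=-(Dt)\sum_b(\partial_c\lambda_b)\,\theta^b .$$

By (10), no $\theta^b$ with $n_b=3$ occurs on the right. By (13), the left side is a combination of the $\vartheta^b$ with $n_b=3$. So both sides vanish.

Thus the $c_b$ vanish on all vectors $Y_c(t)/(\xi-t)$. As $c$ and $t$ vary, these vectors span $V'$, by descending induction on $n_c$. So all $c_b=0$. For each fixed $v$, the quadratic covector $R(t)(v,\cdot)$ therefore vanishes on $K_t$, and (∗) gives $R=0$.

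The Riccati system $dt=\chi(t)$ is thus integrable. Its initial value $\tilde t$ over a fixed point of $M$ is a first integral, and is a Möbius function of $t$ on each solution. Since $d\tilde t$ is proportional to $\kappa$, it annihilates $F$. So $\tilde t$ is a function of $(x,y)$. Acting on $\Omega$ by the corresponding $SL_2$-valued function on $M$ gives a flat frame with parameter $\tilde t$. ∎

Whenever $t=t(x,y)$, formula (4) gives $\lambda_b=t_{y^b}/Dt$. Hence

$$X=\frac{t_x}{Dt}\,D=t_x\,\frac d{dt}.\tag{14}$$

The factor $t_x/Dt$ has order one and equals $1$ where $y_1=0$. So $u^b_j$ has order $\le j$, and at $o$ we have $du^b_j=dy^b_j$ plus terms of lower order. Thus $x,u^b_j$ are coordinates near $o$, both on $\mathcal E$ (with $j\le n_b$) and on the ambient jet spaces.

The field $\hat\partial_b$ kills functions of order $<n_b$. At $o$ it agrees with $\partial_b$ on functions of order $\le n_b$. Hence the vectors $\Omega(\hat\partial_b)$ also form a top frame near $o$.

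## 5. From formal to smooth equivalence

The following is the standard argument for structures of finite type.

**Lemma 7.** *Let $\mathcal E_0$ be a system with $W=0$ on which the infinitesimal point symmetries act transitively. If $\mathcal E$ is formally point equivalent to $\mathcal E_0$ at each of its points, then it is locally point equivalent to $\mathcal E_0$.*

*Proof.* We first show that the algebra $\mathfrak g$ of formal symmetries of $\mathcal E_0$ is finite-dimensional. Let $\zeta^0\partial_x+\sum\zeta^a\partial_{y^a}$ be a formal symmetry of the trivial system, and let $N=\max n_a+1$. Restricting the symmetry equations to straight lines gives

$$(\partial_x+p\cdot\partial_y)^N(\zeta^a-p^a\zeta^0)=0\quad\text{for all }p\in\mathbb R^m.$$

The terms of lowest and highest degree in $p$ give $\partial_x^N\zeta^a=0$ and $(p\cdot\partial_y)^N\zeta^0=0$. Applying these two operators to the equation then gives $\partial_x^{2N}\zeta^0=0$ and $(p\cdot\partial_y)^{2N}\zeta^a=0$. So $\zeta$ is polynomial of bounded degree.

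For general $\mathcal E_0$, Lemma 1(c) lets us assume $f=O(2)$. In the grading $\deg x=0$, $\deg y=1$, the lowest component of a formal symmetry is then a formal symmetry of the trivial system. So $\dim\mathfrak g<\infty$.

Point equivalences are the diffeomorphisms of equation manifolds that preserve the pair $(\mathbb RD,F)$. Let $\mathcal R^l\subset J^l(T\mathcal E)$ be the prolongations of the linear symmetry equations of this pair. Let $\bar{\mathcal R}^k$ be the image of $\mathcal R^l$ in $J^k(T\mathcal E)$ for $l\gg k$. By the formal equivalences, all ranks involved are constant. So $\bar{\mathcal R}^k$ is a vector bundle, whose fibres consist of the $k$-jets of formal symmetries.

For large $k$, the projections $\bar{\mathcal R}^{k+1}\to\bar{\mathcal R}^k$ are isomorphisms. The Spencer operator then defines a connection on $\bar{\mathcal R}^k$, which is flat because the Spencer operator has square zero. Its parallel sections are jets of symmetries. Hence every formal symmetry is the Taylor series of a unique local symmetry. The same holds for $\mathcal E_0$.

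A formal equivalence therefore identifies the two transitive symmetry algebras, their isotropy subalgebras, and the subspaces defining $\mathbb RD$ and $F$. This isomorphism integrates to a local equivalence. ∎

## 6. Proof of Theorem 1

### Necessity

Suppose the system is trivial in coordinates $(t,z)$. Then (W) holds by Lemma 1. By (4), $\rho$ has order $\le3$, so (S) holds.

Give $z^c_j$ weight $j$, and allow coefficients depending on $(t,z)$. By (14), $u^b_j$ is a polynomial of weight $\le j$. The change from the $z^c_j$ to the $u^b_j$ is triangular in $j$, and for $j\geq1$ it is affine in the variables of order $j$. By induction its inverse also respects weights. Hence $X^{n_a+1}y^a$ is a polynomial of weight $\le n_a+1$ in the $u^b_j$. So it is killed by every $\hat\partial^\alpha$ with $\|\alpha\|\ge n_a+2$. This gives (H).

For (L), give the variables of order $j\geq 2$ weight $j-1$, and allow coefficients of order $\le1$. The same argument shows that a low $f^a$ has weight $\le n$. Since $(n_b-1)+(n_c-1)>n$, we get $\partial_b\partial_cf^a=0$.

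### Sufficiency

Take the flat frame of Proposition 6, and let $C$ be any solution passing near $o$. Along $C$, the forms $\Omega^a(t)$ are a basis of the conormal bundle of $C$ in $\mathbb R^{m+1}$. Choose functions $z^a(x,y)$ that vanish on $C$ and have these differentials along it.

In the coordinates $(t,z)$ the system reads $z^a_{n_a+1}=\tilde f^a=O(2)$. It has $\tilde W=0$, and $\tilde\rho=0$ by (4).

Suppose that $\tilde f=\phi+O(d+1)$, with $\phi$ homogeneous of degree $d\ge2$, and that $\phi^c=0$ whenever $n_c<k$. We show how to remove the $\phi^c$ with $n_c=k$. By (5), $W'(\phi)=0$ and $\rho'(\phi)=0$. If $k=n$, read $D,y^b_j,\partial_b$ for $X,u^b_j,\hat\partial_b$ in what follows.

Let $\mathcal E_0$ be the trivializable system $z^a_{n_a+1}=0$. In jet space it is tangent to $\mathcal E$ along $C$, so $x,u^b_j$ are coordinates on both. Write the two systems as

$$\mathcal E:\ u^a_{n_a+1}=\hat f^a(x,u),\qquad \mathcal E_0:\ u^a_{n_a+1}=\hat f_0^a(x,u).$$

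On jet space put $G^a=u^a_{n_a+1}-\hat f^a_0$. The image of $\mathcal E_0$ in $J^{k+1}$ has two sets of independent defining functions:

$$X^iG^a\quad(n_a+i\le k),\qquad\qquad z^c_j\quad(n_c<j\le k+1).$$

The function $G^a$ vanishes on the image of $\mathcal E_0$ in $J^{n_a+1}$. So it, and each $X^iG^a$, is a combination of those $z^c_j$ in the second set that have $n_c\le n_a$. The transition matrix is thus block triangular, and its diagonal blocks are invertible along $C$.

On $\mathcal E$ we have $z^c_j=O(d+1)$ for $n_c<k$ and $j>n_c$. Restricting $G^a$ to $\mathcal E$ therefore gives, for $n_a=k$,

$$\hat f^a-\hat f^a_0=\sum_{n_c=k}B^a_c(t)\,\phi^c+O(d+1),$$

with $B$ invertible.

Let $|\gamma|=d$ and $\|\gamma\|\ge k+2$. The weight argument above gives $\hat\partial^\gamma\hat f^a_0=0$. With the top frame $Y_b=\Omega(\hat\partial_b)$ along $C$, we obtain

$$\hat\partial^\gamma\hat f^a\big|_C=\sum_{n_c=k}B^a_c(t)\,Y^\gamma\phi^c.\tag{15}$$

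The left side vanishes. Indeed, either $\gamma$ involves an index $b$ with $n_b\ge k+2$, while $\hat f^a$ has order $\le k+1$, or $\gamma$ dominates a critical multi-index, and (L) or (H) applies.

So $Y^\gamma\phi^c=0$. By Corollary 5, substitutions $z^c\mapsto z^c-h^c(t,z)$ of degree $d$ remove the $\phi^c$ with $n_c=k$.

Induct on $k$, and then on $d$. The substitutions converge as formal power series at any given point of $C$. So the system is formally trivial at every point near $o$. The trivial system is homogeneous under translations of $x$ and addition of solutions. Lemma 7 completes the proof of sufficiency.

### Independence

For each listed function we give a family $f=\epsilon\phi$ on which it equals $c\epsilon+O(\epsilon^2)$, with a constant $c\ne0$, while $W$ and all the other listed functions are $O(\epsilon^2)$. This proves the last assertion of Theorem 1.

*The function $I^a_\alpha$.* Take $\phi^a=\prod_b(y^b_{n_b})^{\alpha_b}$, and let the other components be zero. Minimality of $\alpha$ gives $n_b\le n_a+1$ for each $b$ that occurs. Equation (6) holds with $s=0$ and with $\nu^a_b$ a constant multiple of $x^{n_a+1-n_b}\partial_b\phi^a$. So $W$, $\rho$ and $X-D$ are $O(\epsilon^2)$. Distinct critical multi-indices for $a$ are incomparable, so only $I^a_\alpha$ is non-zero to first order.

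*The function $S_b$, with $4\le n_b\le n+2$.* For every $a$ take

$$\phi^a=n_a(n_a+1)\Big[(n_a+2-n_b)\,y^b_{n_b}\,y^a_{n_a-1}+n_b\,y^b_{n_b-1}\,y^a_{n_a}\Big].$$

This has the form (1), because the first term is absent when $n_b=n_a+2$.

Differentiating the $y^b$-factors gives a form $\partial_x^{n_a+1}(\nu\,dv^b(x))$. To see this, take $\partial_x^{n_a+1-n_b}\nu$ proportional to $y^a_{n_a-1}$ and use

$$\tbinom{n_a+1}{n_b}:\tbinom{n_a+1}{n_b-1}=(n_a+2-n_b):n_b.$$

If $n_b=n_a+2$, take $\nu$ proportional to $y^a_{n_a}$ instead.

Differentiating the $y^a$-factors gives a form $\partial_x^{n_a+1}(\tilde\nu\,dv^a(x)+s\,d\dot v^a(x))$ with $\tilde\nu$ quadratic in $x$. Comparing coefficients as in Lemma 2, we may take $s=(n_b-2)x^3y^b_{n_b}$, which is the same for all $a$.

So $W'(\phi)=0$ and $\rho'(\phi)=6(n_b-2)y^b_{n_b}$. In particular $X=D+O(\epsilon^2)$. As $\phi$ is linear in the top variables, all $I^a_\alpha$ are $O(\epsilon^2)$. ∎

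## 7. Proof of Theorem 2

Now all $n_a=n$, and $W=I_2=0$. For $n=3$ there is no condition (S), so Theorem 1 applies directly. Assume $n\ge4$.

### The obstruction $S$ vanishes unless $n=4$

Put $P=P_n$ and $r=\binom{n+2}3q$. Expanding (3) gives

$$P_{n-1}=\frac n2DP-\frac n{2(n+1)}P^2-r,\tag{16}$$

and, modulo scalar matrices,

$$P_{n-2}\equiv\frac{n(n-1)}6\Big(D^2P-\frac{(DP)P+2P\,DP}{n+1}+\frac{P^3}{(n+1)^2}\Big)+\frac{n-1}{n+1}\,rP.\tag{17}$$

In this computation $u,v,w$ are constant vectors in $\mathbb R^m$, and $\partial^w_j=\sum_b w^b\partial/\partial y^b_j$. Put $B(u,v)=\partial_n^u\partial_{n-1}^vf$. The matrix $P$ is independent of $y_n$, so (16) gives

$$B(u,v)=\frac n2B(v,u)-(\partial_n^ur)\,v.$$

Solving this together with the equation obtained by exchanging $u$ and $v$, we get

$$B(u,v)=\sigma(u)v+\frac n2\sigma(v)u,\qquad \partial_n^ur=\Big(\frac{n^2}4-1\Big)\sigma(u).$$

The covector $\sigma$ is a non-zero constant multiple of $S=(S_b)$, and is independent of $y_n$.

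Put $\delta(u,w)=\partial^w_{n-1}\sigma(u)$. The symmetry of $\partial^w_{n-1}B(u,v)$ in $v,w$, taken at $u=v$, gives

$$\Big(1+\frac n2\Big)\delta(v,w)\,v=\delta(v,v)\,w+\frac n2\,\delta(w,v)\,v.$$

Since $m\ge2$, this forces $\delta$ to be skew, and then $(n+1)\delta=0$. So $\sigma$ has order $\le n-2$.

Thus $P=R_{y_{n-1}}+A$, where $R_vw=B(w,v)$ and $A$ has order $\le n-2$. Consequently

$$D^2P=R_f+2(DR)_{y_n}+(D^2R)_{y_{n-1}}+D^2A.$$

Put $\pi(u,w)=\partial^w_{n-2}\sigma(u)$ and $\Delta=\partial_n^u\partial_{n-1}^v$. Then $\Delta(P^3)=0$, and modulo $w$ we have

$$\begin{aligned}
\Delta(P_{n-2})w&\equiv\pi(u,w)v+\tfrac n2\pi(v,w)u,\\
\Delta(D^2P)w&\equiv\sigma(w)B(u,v)+2\pi(w,v)u+\pi(w,u)v,\\
\Delta((DP)P)w=R_uR_vw&\equiv\sigma(w)\big[(1+\tfrac n2)\sigma(v)u+\tfrac n2\sigma(u)v\big],\\
\Delta(P\,DP)w=R_vR_uw&\equiv\sigma(w)\big[(1+\tfrac n2)\sigma(u)v+\tfrac n2\sigma(v)u\big],\\
\Delta(rP)w&\equiv(\tfrac{n^2}4-1)\,\sigma(u)\sigma(w)v .
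\end{aligned}$$

Insert these in (17). First set $v=w$ and compare the coefficients of $u$. Then set $u=w$ and compare the coefficients of $v$. The results are

$$(2n-5)\,\pi(w,w)=-\frac{(n-1)(n^2-2n-2)}{2(n+1)}\,\sigma(w)^2,$$

$$(n-3)\Big(\pi(w,w)+\frac{n-1}{n+1}\,\sigma(w)^2\Big)=0.$$

Eliminating $\pi$ gives

$$(n-2)(n-4)\,\sigma(w)^2=0.$$

For $n\ge5$ we get $S=0$, and Theorem 1 proves part 1.

### The exceptional system

The equation with $a=1$ in (2) is Monge's equation of non-degenerate conics in the $(x,y^1)$-plane. For $a\ge2$ the equation is linear in $y^a$. Direct substitution shows that it is solved by $1,\ x,\ x^2,\ y^1,\ xy^1,\ (y^1)^2$. On the conic these functions span a five-dimensional space. So a solution of (2) is a conic together with the restrictions to it of $m-1$ polynomials of degree $\le2$.

The system is therefore invariant under adding such polynomials to $y^2,\dots,y^m$. It is also invariant under projective maps of the plane, if $y^2,\dots,y^m$ are divided by the square of the denominator. These symmetries are transitive on $\mathcal E=\{y^1_2\ne0\}$.

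Every term on the right of (2) is at least quadratic in the third and fourth derivatives. So along $y^1=x^2$, $y^2=\dots=y^m=0$, the linearization is the trivial system. By homogeneity and Lemma 1, $W=0$ everywhere.

The right side of (2) is affine in the fourth derivatives, so $I_2=0$. Finally, $\sigma(w)=5w^1/(3y^1_2)$ and $S=\frac3{10}\sigma$. So $S_1=1/(2y^1_2)$, and (2) is not trivializable.

### Uniqueness in order five

Let $n=4$. The condition $I_2=0$ is point invariant, by the weight count used for (L). The covector $S$ is a relative invariant. Indeed, (4) gives $\rho=\tilde\rho\,(D\tilde x)^2+\{\tilde x,x\}$ under a point transformation, and the last term has order $\le3$.

We record one consequence of (8) for $n=4$.

(∗∗) If $d=1$ and $k=2$ in Lemma 4, the derivative of $\partial_x^3g$ along $(\xi-x)^4e_b$ is independent of $x$.

Apply this to $\tau$, as in §4. By (11), $S$ is an invertible matrix times a vector of first integrals. So $DS=LS$ for a smooth matrix $L$. Also $\partial_bS=0$, by (10). The fields $D$ and $\partial_b$ generate $T\mathcal E$ under brackets, so $dS=\Lambda S$ for a smooth matrix of 1-forms $\Lambda$. On a connected domain, $S$ therefore vanishes either everywhere or nowhere. In the first case Theorem 1 gives triviality.

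Now take two systems $f,\tilde f$ with $W=I_2=0$ and $S\ne0$, and a point on each. By Lemma 1(c), we may move both points to the origin and assume $f,\tilde f=O(2)$. A constant linear change of $y$ in one system gives $S(0)=\tilde S(0)$.

Suppose $\tilde f-f=\phi+O(d+1)$, with $\phi$ homogeneous of degree $d\ge2$. Then $W'(\phi)=0$ by (5). Differentiating (7) along $K_x$ gives

$$d_Vs\wedge d\dot v^a(x)+d_V\beta^a(x)=0\quad\text{on }K_x .$$

By Lemma 3, $s$ satisfies the first hypothesis of Lemma 4, with $k=2$ and degree $d-1$. It also satisfies the second, with $Y_b=\partial_b$:

- For $d\ge3$, the function $\partial_x^3s=\rho'(\phi)$ is affine in the top variables, by (5) and (10).
- For $d=2$, the function $\partial_b\rho'(\phi)$ is constant by (∗∗), and equals $\tilde S_b(0)-S_b(0)=0$.

Hence $\rho'(\phi)=\partial_x^3h(x,v(x))$, with $h$ homogeneous of degree $d-1$.

Apply $x\mapsto x+h(x,y)$ to the second system. This leaves terms of degree $<d$ unchanged and replaces $\phi$ by $\phi-\partial_x^5\big(h(x,v(x))\,v'(x)\big)$. By Lemma 2, the new $\phi$ has $\rho'(\phi)=0$. It is affine in the top variables because $I_2=0$ for both systems. So Corollary 5 removes it.

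By induction on $d$, the two systems are formally equivalent at the chosen points. Taking one of them to be (2) and applying Lemma 7 proves part 2. ∎

## References

- [CDT] A. Čap, B. Doubrov, D. The, *On C-class equations*, arXiv:1709.01130.
- [D1] B. Doubrov, *Contact trivialization of ordinary differential equations*, Differential Geometry and Its Applications (Opava, 2001).
- [D2] B. Doubrov, *Generalized Wilczynski invariants for non-linear ordinary differential equations*, arXiv:math/0702251.
- [DM] B. Doubrov, A. Medvedev, *Fundamental invariants of systems of ODEs of higher order*, Differential Geom. Appl. 35 (2014), suppl.; arXiv:1312.0574.
- [DZ1] B. Doubrov, I. Zelenko, *Symmetries of trivial systems of ODEs of mixed order*, arXiv:1302.7119.
- [DZ2] B. Doubrov, I. Zelenko, *Prolongation of quasi-principal frame bundles and geometry of flag structures on manifolds*, arXiv:1210.7334.
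- [DZ3] B. Doubrov, I. Zelenko, *Generalized pseudo-product structures and finite type distributions via abnormal extremals*, arXiv:2605.12307.
- [F] M. Fels, *The equivalence problem for systems of second-order ordinary differential equations*, Proc. London Math. Soc. 71 (1995).
- [KT] J. A. Kessy, D. The, *On uniqueness of submaximally symmetric vector ordinary differential equations of C-class*, SIGMA 19 (2023), 058.
- [M] A. Medvedev, *Third order ODEs systems and its characteristic connections*, SIGMA 7 (2011), 076.
- [Se] Y. Se-ashi, *On differential invariants of integrable finite type linear differential equations*, Hokkaido Math. J. 17 (1988).
- [Wi] E. J. Wilczynski, *Projective Differential Geometry of Curves and Ruled Surfaces*, Teubner, 1906.
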